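\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{grouptheorem}{Theorems \ref{thm:morse} and \ref{thm:group}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}

\title{A compact quasi-isometry invariant boundary for CAT(0) spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The contracting boundary of a proper CAT(0) space is a quasi-isometry invariant, but in general it is neither compact nor metrizable. We construct a compact metrizable boundary, called the escape boundary, into which the contracting boundary injects continuously. It has a visibility property, and it is invariant under quasi-isometries and even under all sublinear biLipschitz equivalences. We obtain such a compact invariant for every finitely generated group with $\sigma$-compact Morse boundary, and we give a finitely generated group for which none exists.
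\end{abstract}
\maketitle

\section{Introduction}

The boundary of a proper hyperbolic space is compact and metrizable, it distinguishes geodesic rays that are not asymptotic, and every quasi-isometry extends to it. The visual boundary of a CAT(0) space loses the last property, by the example of Croke and Kleiner \cite{CK}. Charney and Sultan \cite{CS} restored it by keeping only the contracting rays. Their main theorem says that the contracting boundary $\partial_cX$ of a proper CAT(0) space, with a direct limit topology, is $\sigma$-compact, is a visibility space, and is invariant under quasi-isometries. This comes at a cost. For a CAT(0) group, a non-empty contracting boundary is compact only if the group is hyperbolic, and it need not be first countable \cite{Mu}.

Later constructions recover part of what was lost. Cordes \cite{Co} extended the contracting boundary to all proper geodesic spaces under the name Morse boundary. Cashen and Mackay \cite{CM} gave it an invariant topology that is metrizable for groups, and Qing, Rafi and Tiozzo \cite{QR1,QRT} enlarged it to the metrizable $\kappa$-Morse boundaries. None of these is compact in general. The quasi-redirecting boundary of Qing and Rafi \cite{QR2} is often compact, but it is defined only under additional assumptions, and for the Croke--Kleiner group it is not Hausdorff \cite{QR2,NQ}. The boundaries of Floyd \cite{Fl} and of Dydak and Rashed \cite{DR} are compact and metrizable, but for the Croke--Kleiner group each is a single point.

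We show that compactness, metrizability and invariance can be had together without identifying any two points of $\partial_cX$. Consider a traveler who moves at speed at most one and must stay outside a ball about the base point whose radius grows like a power of the time. For each starting place and time, record the largest power for which the traveler can still reach $x$. The limits of these data as $x$ goes to infinity form the \emph{escape boundary} $\partial_eX$.

\begin{maintheorem}
Let $X$ be an unbounded proper CAT(0) space.
\begin{enumerate}
\item $X\cup\partial_eX$ is a metrizable compactification of $X$. In particular, $\partial_eX$ is compact and metrizable.
\item Every quasi-geodesic ray converges to a point of $\partial_eX$. Any two geodesic rays with different limits are asymptotic to the two ends of a geodesic line.
\item Every quasi-isometry $X\to Y$ to a proper geodesic space, and more generally every sublinear biLipschitz equivalence, extends to a homeomorphism $\partial_eX\to\partial_eY$.
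\item Taking limits of rays gives a continuous injection $\partial_cX\to\partial_eX$ that commutes with quasi-isometries. It is a homeomorphism if $X$ is hyperbolic. Its image is dense if $X$ has a cocompact isometry group and $\partial_cX\neq\emptyset$.
\end{enumerate}
\end{maintheorem}

Thus all the compact sets whose direct limit is $\partial_cX$ embed in a single compact metrizable invariant. The construction has a version $\partial_e^\kappa X$ for each sublinear function $\kappa$, and the $\kappa$-Morse boundary of a CAT(0) space injects into it (Theorem \ref{thm:cat}). Invariance under sublinear biLipschitz equivalences was proved by Cornulier \cite{Cor} for boundaries of hyperbolic groups, and by Pallier and Qing \cite{PQ} for $\kappa$-Morse boundaries when the error is controlled by $\kappa$. In (3) the error may be any sublinear function.

The escape boundary is defined for all proper geodesic spaces. For a group that is hyperbolic relative to virtually abelian subgroups of rank at least two, it is the Bowditch boundary (Proposition \ref{prop:bowditch}). One would like to place the Morse boundary of every finitely generated group inside a compact metrizable invariant. This turns out to be impossible, but $\sigma$-compactness is enough.

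\begin{grouptheorem}
If a finitely generated group $G$ has $\sigma$-compact Morse boundary, then the Morse boundary injects continuously into $\partial_e^\kappa G$ for a suitable $\kappa$. There is a finitely generated group whose Morse boundary has no continuous injection into a compact metrizable space to which the action of its quasi-isometries extends.
\end{grouptheorem}

The Main Theorem falls short of the hyperbolic picture in two ways. The injection in (4) need not be a topological embedding, and a point of $\partial_eX$ need not be the limit of a geodesic ray. No construction valid for all proper CAT(0) spaces can avoid either defect. The direct limit topology is not metrizable in general, and Theorem \ref{thm:spiral} shows that it cannot be replaced in (4) by the cone topology or the Cashen--Mackay topology. The same theorem shows that points which are not limits of rays must occur. The space used there is not cocompact, and we do not decide whether more is possible for CAT(0) groups.

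The idea of comparing directions by steering paths from one to another comes from quasi-redirection \cite{QR2}, and compactifying by a family of functions is modeled on the horofunction boundary. The examples in the last section build on a space of Cashen \cite{Ca} and on the small cancellation methods of \cite{ACGH2,Zb}.

The paper is organized as follows. Section \ref{sec:paths} introduces escaping paths and shows how a contracting geodesic constrains them. Section \ref{sec:boundary} defines the escape boundary and proves the Main Theorem. Section \ref{sec:other} treats spaces that need not be CAT(0), and Section \ref{sec:obstructions} contains the two impossibility results.

\section{Escaping paths}\label{sec:paths}

\subsection{Background}

Throughout, $X$ and $Y$ are unbounded proper geodesic metric spaces. Each has a base point $o$, and we write $|x|=d(o,x)$ and call it the norm of $x$. We fix a concave non-decreasing function $\kappa\colon[0,\infty)\to[1,\infty)$ with $\kappa(t)/t\to0$. Note that $\kappa(t)/t$ is non-increasing. The Main Theorem is the case $\kappa=1$. Our reference for CAT(0) spaces is \cite{BH}.

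\begin{definition}[contracting sets]
A non-empty closed set $Z\subset X$ is \emph{$(C,\kappa)$-contracting} if, whenever $d(x,x')\le\frac12d(x,Z)$ and $p,p'$ are nearest points of $Z$ to $x,x'$ respectively, we have $d(p,p')\le C\kappa(|x|)$.
\end{definition}

Suppose $X$ is CAT(0). A $D$-contracting geodesic in the sense of \cite{CS} is $(D,\kappa)$-contracting for every $\kappa$, and a $\kappa$-Morse geodesic ray is $(C,\kappa)$-contracting for some $C$ \cite{QR1}. The $n$-contracting rays from $o$ form a compact subspace $\partial_c^nX$ of the visual boundary $\partial X$, and $\partial_cX=\varinjlim\partial_c^nX$.

\begin{definition}[sublinear biLipschitz equivalence \cite{Cor}]
A map $f\colon X\to Y$ is \emph{sublinearly Lipschitz} if
\begin{equation}\label{eq:sbe}
d(fx,fx')\le L\,d(x,x')+\theta(\max\{|x|,|x'|\})
\end{equation}
for a constant $L$ and a non-decreasing function $\theta$ with $\theta(t)/t\to0$. Such a map is a \emph{sublinear biLipschitz equivalence}, or SBE, if there is a sublinearly Lipschitz map $g\colon Y\to X$ with $d(gfx,x)=o(|x|)$ and $d(fgy,y)=o(|y|)$. We call $g$ an inverse of $f$.
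\end{definition}

Every quasi-isometry is an SBE. Given an SBE, we take $L$ to be an integer so large that $|x|/L\le|fx|\le L|x|$ for all large $|x|$, and we use the same $L$ and $\theta$ for its inverse.

\subsection{Surgery on paths}

Fix $t_*\ge1$ with $\kappa(t_*)\le t_*$. For $s\in[0,1]$ and $t\ge t_*$, set
\[
b_s(t)=t\left(\frac{\kappa(t)}{t}\right)^{s/2}.
\]
When $\kappa=1$ this is $t^{1-s/2}$. It is non-increasing in $s$, and
\begin{equation}\label{eq:growth}
\sqrt t\le b_s(t)\le t,\qquad \Big(\frac{t'}{t}\Big)^{1/2}\le\frac{b_s(t')}{b_s(t)}\le\frac{t'}{t}\quad\text{for }t'\ge t.
\end{equation}
In particular, $b_s(t+v)\le b_s(t)+v$ for $v\ge0$. Since $\kappa(t)/t\to0$, a small increase of $s$ absorbs any constant factor. That is, given $A\ge1$ and $\eps>0$, there is $t_0$ such that
\begin{equation}\label{eq:absorb}
b_{s+\eps}(t')\le b_s(t)/A\qquad\text{whenever } t_0\le t\le t'\le At\text{ and }s+\eps\le1.
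\end{equation}

\begin{definition}[$s$-paths; outward paths]
An \emph{$s$-path} is a $1$-Lipschitz map $q\colon[\tau,T]\to X$, where $\tau\ge t_*$, such that
\[
b_s(t)\le|q(t)|\le t\qquad\text{for all }t.
\]
We say that it goes from $(q(\tau),\tau)$ to $q(T)$. Infinite $s$-paths, defined on $[\tau,\infty)$, are also allowed. A $1$-Lipschitz path $c$ starting at time $0$ is \emph{$A$-outward} if $|c(v)|\ge(|c(0)|+v)/A$ for all $v$.
\end{definition}

The upper bound on $|q(t)|$ need only be checked at $t=\tau$, and an $s$-path is an $s'$-path for all $s'\ge s$. A subsegment of a geodesic issuing from $o$ is $1$-outward. A geodesic of length at most $|x|/2$ issuing from $x$ is $3$-outward. An $A$-outward path followed by an $A'$-outward path is $AA'$-outward.

\begin{lemma}\label{lem:surgery}
Given $A\ge1$ and $\eps>0$, there is $R$ with the following property. Let $q$ be an $s$-path from $(y,\tau)$ to $x$, arriving at time $T$. In (2) and (3), assume $s+\eps\le1$.
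\begin{enumerate}
\item Following $q$ by a $1$-outward path gives an $s$-path.
\item Suppose $T\ge R$. Following $q$ by an $A$-outward path gives an $(s+\eps)$-path. So does following it by a unit speed path of length at most $T$ on which the norm is at least $b_s(T)/A$.
\item If $\tau\ge R$ and $d(y,y')\le|y|/2$, there is an $(s+\eps)$-path from $(y',2\tau)$ to $x$.
\item If $\max\{t_*,|y|\}\le\tau'\le\tau$, there is an $s$-path from $(y,\tau')$ to $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $b_s(T+v)\le|x|+v$. This gives (1), and with \eqref{eq:absorb} it gives the first part of (2). The second part of (2) is immediate from \eqref{eq:absorb}.

For (3), note that $|y'|\le2\tau$. During $[2\tau,3\tau]$ move from $y'$ to $y$ along a geodesic, on which the norm is at least $b_s(\tau)/2$. Then follow $t\mapsto q(t/3)$, and apply \eqref{eq:absorb} to both pieces. For (4), translate the domain of $q$ and use that $b_s$ is increasing.
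\end{proof}

\begin{lemma}\label{lem:transfer}
Let $f\colon X\to Y$ be an SBE and let $\eps>0$. There is $R$ such that, if there is an $s$-path from $(y,\tau)$ to $x$ with $\tau\ge R$ and $s+\eps\le1$, then there is an $(s+\eps)$-path from $(fy,2L\tau)$ to $fx$.
\end{lemma}

\begin{proof}
Let $q\colon[\tau,T]\to X$ be the given path. Put
\[
t_0=\tau,\qquad x_i=q(\min\{t_i,T\}),\qquad t_{i+1}=t_i+\frac{|x_i|}{4L^2},
\]
and stop at the first $N$ with $t_N\ge T$. All the $x_i$ have norm at least $\sqrt R$. So if $R$ is large, \eqref{eq:sbe} gives
\[
d(fx_i,fx_{i+1})\le\frac{|x_i|}{4L}+\theta(2|x_i|)\le\frac{|x_i|}{2L}=2L(t_{i+1}-t_i).
\]
Hence there is a $1$-Lipschitz piecewise geodesic path $q'$ with $q'(2Lt_i)=fx_i$. On the interval $[2Lt_i,2Lt_{i+1}]\subset[2Lt_i,4Lt_i]$ we have
\[
|q'|\ge\frac{|x_i|}{L}-\frac{|x_i|}{2L}\ge\frac{b_s(t_i)}{2L}.
\]
Also $|fy|\le2L\tau$. By \eqref{eq:absorb}, $q'$ is an $(s+\eps)$-path.
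\end{proof}

\subsection{Paths that end on a contracting set}

The next lemma is the reason for the choice of $b_s$. If the projection of an $s$-path to a contracting set falls well behind the growing ball, then it moves too slowly ever to catch up.

\begin{lemma}\label{lem:key}
Given $C$ and $s<1$, there is $t_1$ with the following property. Let $Z$ be $(C,\kappa)$-contracting, and let $q\colon[\tau,T]\to X$ be an $s$-path with $q(T)\in Z$. If $t\in[\tau,T]$ and $t\ge t_1$, then every nearest point $p$ of $Z$ to $q(t)$ satisfies $|p|>b_s(t)/2$.
\end{lemma}

\begin{proof}
Write $b=b_s$. Since
\begin{equation}\label{eq:square}
\frac{b(t)^2}{t}=\kappa(t)\left(\frac{t}{\kappa(t)}\right)^{1-s},
\end{equation}
we can choose $t_1$ so that $b(t)^2/t\ge24C\kappa(t)$ for $t\ge t_1$. Call a time $t\ge t_1$ in $[\tau,T]$ \emph{bad} if some nearest point of $Z$ to $q(t)$ has norm at most $b(t)/2$.

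Suppose $t$ is bad, and put $t'=t+b(t)/4$. Then $d(q(t),Z)\ge b(t)/2$. It follows that $t'<T$ and $d(q(t),q(t'))\le\frac12d(q(t),Z)$. So the nearest points of $Z$ to $q(t')$ have norm at most $b(t)/2+C\kappa(t)$. On the other hand, by \eqref{eq:growth},
\[
b(t')-b(t)\ge b(t)\left(\sqrt{1+\frac{b(t)}{4t}}-1\right)\ge\frac{b(t)^2}{12t}\ge2C\kappa(t).
\]
Thus $t'$ is bad. Repeating this gives infinitely many bad times in $[\tau,T]$, spaced at least $1/4$ apart. This is impossible, so no time is bad.
\end{proof}

\section{The Escape Boundary}\label{sec:boundary}

\subsection{Topology on $\partial_eX$}

Fix a countable dense set $X_0\subset X$. A \emph{state} is a pair $\sigma=(y,\tau)\in X_0\times\N$ with $\tau\ge\max\{t_*,|y|\}$. Let $\Sigma$ be the countable set of states. For $\sigma\in\Sigma$ and $x\in X$, put
\[
\lambda_\sigma(x)=\inf\{s\in[0,1]\mid\text{there is an $s$-path from $\sigma$ to $x$}\},
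\]
with $\inf\emptyset=1$. These are the coordinates of a map $\Lambda\colon X\to[0,1]^\Sigma$.

\begin{definition}[escape boundary]
The \emph{escape boundary} $\partial_e^\kappa X$ is the subspace of $[0,1]^\Sigma$ consisting of all limits of sequences $\Lambda(x_n)$ with $|x_n|\to\infty$. We write $\lambda_\sigma(p)$ for the coordinates of a point $p\in\partial_e^\kappa X$, and we omit $\kappa$ when it is fixed.
\end{definition}

\begin{lemma}\label{lem:monotone}
Suppose an $A$-outward path leads from $x$ to $x'$, and let $\sigma$ be any state. If $A=1$, then $\lambda_\sigma(x')\le\lambda_\sigma(x)$. In general, $\lambda_\sigma(x')\le\lambda_\sigma(x)+\eps$ once $|x|$ is large in terms of $A$ and $\eps$. In particular,
\begin{equation}\label{eq:slow}
\lambda_\sigma(x_n)-\lambda_\sigma(x_n')\to0\quad\text{if } |x_n|\to\infty\text{ and }d(x_n,x_n')\le\tfrac12\min\{|x_n|,|x_n'|\}.
\end{equation}
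\end{lemma}

\begin{proof}
An $s$-path to $x$ arrives at a time $T\ge|x|$. Apply parts (1) and (2) of Lemma \ref{lem:surgery}.
\end{proof}

\begin{proposition}\label{prop:compact}
The set $X\cup\partial_eX$ has a compact metrizable topology, extending the given topologies on $X$ and $\partial_eX$, in which $X$ is open and dense. A sequence $x_n\in X$ converges to $p\in\partial_eX$ if and only if $|x_n|\to\infty$ and $\Lambda(x_n)\to p$.
\end{proposition}

\begin{proof}
Take a locally finite partition of unity $\{\chi_i\}$ on $X$ with supports of diameter at most $1$, and a point $z_i$ in each support. The map $\Lambda'=\sum_i\chi_i\Lambda(z_i)$ is continuous, and by \eqref{eq:slow} each coordinate of $\Lambda'-\Lambda$ tends to $0$ at infinity. Let $X^+$ be the one-point compactification of $X$. The closure of the graph of $\Lambda'$ in the compact metrizable space $X^+\times[0,1]^\Sigma$ consists of a copy of $X$ and a copy of $\partial_eX$, and it has the stated properties.
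\end{proof}

\subsection{Basic properties of $\partial_eX$}

\begin{proposition}\label{prop:rays}
Every quasi-geodesic ray $\alpha$ converges to a point $e(\alpha)\in\partial_eX$. Rays at finite Hausdorff distance have the same limit.
\end{proposition}

\begin{proof}
By \eqref{eq:slow}, we may replace $\alpha$ by a Lipschitz path at bounded distance from it. After rescaling the parameter, $\alpha$ is $1$-Lipschitz and $u/K\le|\alpha(u)|\le2u$ for some $K$ and all large $u$. For such $u$ the path $v\mapsto\alpha(u+v)$ is $2K$-outward. Lemma \ref{lem:monotone} now gives
\[
\limsup_{u\to\infty}\lambda_\sigma(\alpha(u))\le\liminf_{u\to\infty}\lambda_\sigma(\alpha(u))
\]
for every $\sigma$. The second statement follows from \eqref{eq:slow}.
\end{proof}

If $\gamma$ is a geodesic ray from $o$, then $\lambda_\sigma(\gamma(u))$ is non-increasing in $u$, so $\lambda_\sigma(e(\gamma))$ is its infimum. If $\gamma$ is a geodesic segment from $o$, we write $e(\gamma)$ for its terminal point. Convergence of geodesics will always mean uniform convergence on compact sets.

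\begin{lemma}\label{lem:usc}
If geodesic segments or rays $\gamma_n$ from $o$ converge to a ray $\gamma$, then $\limsup_n\lambda_\sigma(e(\gamma_n))\le\lambda_\sigma(e(\gamma))$ for every $\sigma$.
\end{lemma}

\begin{proof}
Given $\eps$, fix a large $u$. For all large $n$, Lemma \ref{lem:monotone} gives
\[
\lambda_\sigma(e(\gamma_n))\le\lambda_\sigma(\gamma_n(u))\le\lambda_\sigma(\gamma(u))+\eps\le\lambda_\sigma(e(\gamma))+2\eps.\qedhere
\]
\end{proof}

When $X$ is CAT(0), Proposition \ref{prop:rays} defines a map $e\colon\partial X\to\partial_eX$ on the whole visual boundary. It has the following visibility property.

\begin{proposition}\label{prop:visibility}
Let $X$ be CAT(0) and let $\xi,\eta\in\partial X$. If $e(\xi)\ne e(\eta)$, then $\xi$ and $\eta$ are at infinite Tits distance and are the ends of a geodesic line.
\end{proposition}

\begin{proof}
For rays $\alpha,\beta$ from $o$ we have $\lim d(\alpha(t),\beta(t))/t=2\sin(\angle/2)$, where $\angle$ is the angular distance between their endpoints \cite[II.9.8]{BH}. If $\angle<1/2$, then $e(\alpha)=e(\beta)$ by \eqref{eq:slow}. So $e$ is constant along every path in the Tits boundary, and the Tits distance from $\xi$ to $\eta$ is infinite. In a proper CAT(0) space, two points at Tits distance greater than $\pi$ are joined by a line \cite[II.9.21]{BH}.
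\end{proof}

\subsection{Quasi-isometry invariance}

\begin{theorem}\label{thm:invariance}
Let $f\colon X\to Y$ be an SBE, for example a quasi-isometry. There is a homeomorphism $\partial_ef\colon\partial_eX\to\partial_eY$ such that $fx_n\to\partial_ef(p)$ whenever $x_n\to p\in\partial_eX$.
\end{theorem}

\begin{proof}
Let $g$ be an inverse of $f$. Suppose $x_n$ and $x_n'$ converge to the same point of $\partial_eX$, and let $\sigma$ be a state of $Y$. We claim that $\lambda_\sigma(fx_n)-\lambda_\sigma(fx_n')\to0$.

If not, then after passing to a subsequence and possibly exchanging the two sequences, there are $s$ and $\eps>0$ with
\[
\lambda_\sigma(fx_n)<s<s+6\eps<\lambda_\sigma(fx_n')\qquad\text{for all }n.
\]
Let $q_n$ be an $s$-path from $\sigma$ to $fx_n$. We will keep the beginning of $q_n$ and redirect the rest of it to $fx_n'$.

Fix an integer $T$ that is large in terms of $\sigma,\eps,f$ and $g$. For large $n$ the point $y_n=q_n(T)$ is defined, and $\sqrt T\le|y_n|\le T$. By properness, we may pass to a further subsequence so that all the points $gy_n$ lie within $1$ of a single point $z\in X_0$. Since $T$ is large,
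\begin{equation}\label{eq:return}
d(fz,y_n)\le L+\theta(L|y_n|+1)+d(fgy_n,y_n)\le|y_n|/3,
\end{equation}
and $\sigma'=(z,4LT)$ is a state of $X$.

Apply Lemma \ref{lem:transfer} to $g$ and the part of $q_n$ after time $T$. This gives an $(s+\eps)$-path from $(gy_n,2LT)$ to $gfx_n$. For large $n$, parts (3) and (2) of Lemma \ref{lem:surgery} turn it into an $(s+3\eps)$-path from $\sigma'$ to $x_n$. Now $\lambda_{\sigma'}(x_n)$ and $\lambda_{\sigma'}(x_n')$ have the same limit. So for large $n$ there is an $(s+4\eps)$-path from $\sigma'$ to $x_n'$.

Applying Lemma \ref{lem:transfer} to $f$ gives an $(s+5\eps)$-path from $(fz,8L^2T)$ to $fx_n'$. By \eqref{eq:return} we have $d(fz,y_n)\le|fz|/2$. So parts (3) and (4) of Lemma \ref{lem:surgery} give an $(s+6\eps)$-path from $(y_n,T)$ to $fx_n'$. Preceding it by the part of $q_n$ up to time $T$ shows that $\lambda_\sigma(fx_n')\le s+6\eps$. This contradiction proves the claim.

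By the claim and compactness, if $x_n\to p$ then $fx_n$ converges to a point $\partial_ef(p)\in\partial_eY$ that depends only on $p$. To prove continuity, fix metrics on the two compactifications and let $p_k\to p$. Choose $x_k\in X$ within $1/k$ of $p_k$ such that $fx_k$ is within $1/k$ of $\partial_ef(p_k)$. Then $x_k\to p$, so $\partial_ef(p_k)\to\partial_ef(p)$. Finally, \eqref{eq:slow} shows that $\partial_eg$ is the inverse of $\partial_ef$.
\end{proof}

The assignment $f\mapsto\partial_ef$ clearly respects composition. Applying the theorem to the identity map shows that the compactification does not depend on $o$ or $X_0$. In particular, the escape boundary of an infinite finitely generated group is well defined.

\subsection{Contracting rays}

It remains to show that $e$ is continuous and injective on contracting rays. Both facts come from Lemma \ref{lem:key}.

\begin{proposition}\label{prop:continuous}
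Let $\gamma_n$ be $(C,\kappa)$-contracting geodesic segments or rays from $o$ that converge to a ray $\gamma$. Then $e(\gamma_n)\to e(\gamma)$.
\end{proposition}

\begin{proof}
Fix a state $\sigma$, and suppose $\lambda_\sigma(e(\gamma_n))<s<1$ along a subsequence. By Lemma \ref{lem:usc}, it suffices to show that $\lambda_\sigma(e(\gamma))\le s+2\eps$ for all small $\eps>0$.

Along the subsequence there are $s$-paths $q_n$ from $\sigma$ to points of $\gamma_n$ whose norms tend to infinity. Fix a large time $t$. For large $n$, let $p_n=\gamma_n(u_n)$ be a nearest point of $\gamma_n$ to $q_n(t)$, and let $c$ be a geodesic from $q_n(t)$ to $p_n$. For $z$ on $c$, the point $p_n$ is a nearest point of $\gamma_n$ to $z$. As $o\in\gamma_n$, this gives $d(z,p_n)\le|z|$, and hence $u_n\le2|z|$. In particular, $c$ has length at most $t$ and $u_n\le2t$. By Lemma \ref{lem:key}, $u_n>b_s(t)/2$, so the norm is at least $b_s(t)/4$ on $c$.

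By Lemma \ref{lem:surgery}(2), following $q_n$ until time $t$ and then following $c$ gives an $(s+\eps)$-path to $p_n$. The $u_n$ are bounded, so $d(p_n,\gamma(u_n))\le1$ for large $n$. Lemma \ref{lem:monotone} now gives $\lambda_\sigma(e(\gamma))\le\lambda_\sigma(\gamma(u_n))\le s+2\eps$.
\end{proof}

\begin{proposition}\label{prop:separate}
Let $\gamma$ and $\beta$ be geodesic rays from $o$. Suppose $\gamma$ is $(C,\kappa)$-contracting and $d(\beta(t),\gamma)\ge ct$ for some $c>0$ and all large $t$. Then $e(\beta)\ne e(\gamma)$.
\end{proposition}

\begin{proof}
Write $b=b_{1/2}$ and $\mu=1+c/2$. Let $P(t)$ be the largest norm of a nearest point of $\gamma$ to $\beta(t)$. If $t$ is large and $t\le t'\le\mu t$, then $P(t')\le P(t)+C\kappa(t)$. So for a suitable $i_0$,
\[
P(t)\le P(\mu^{i_0})+C\sum_{i\ge i_0,\ \mu^i\le t}\kappa(\mu^i).
\]
We have $\kappa(t)=o(b(t))$, and by \eqref{eq:growth} the sum of the $b(\mu^i)$ over the same range is $O(b(t))$. Hence $P(t)=o(b(t))$.

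Let $n$ be large, choose $y\in X_0$ within $1$ of $\beta(n)$, and put $\sigma=(y,2n)$. The restriction of $\beta$ to $[n,\infty)$ is a $0$-path, so $\lambda_\sigma(e(\beta))\le1/4$ by Lemma \ref{lem:surgery}(3). The nearest points of $\gamma$ to $y$ have norm at most $P(n)+C\kappa(n)\le b(2n)/2$. By Lemma \ref{lem:key}, no $\frac12$-path from $\sigma$ ends on $\gamma$. Thus $\lambda_\sigma(e(\gamma))\ge1/2$.
\end{proof}

Parts (1)--(3) of the Main Theorem are Propositions \ref{prop:compact}, \ref{prop:rays} and \ref{prop:visibility} and Theorem \ref{thm:invariance}. The next theorem contains part (4).

\begin{theorem}\label{thm:cat}
Let $X$ be CAT(0), and consider the map $e\colon\partial X\to\partial_e^\kappa X$.
\begin{enumerate}
\item If $\xi$ is contracting, or more generally $\kappa$-Morse, then $e^{-1}(e(\xi))=\{\xi\}$.
\item The map $e$ is continuous on $\partial_cX$. If $f$ is a quasi-isometry of proper CAT(0) spaces, then $\partial_ef\circ e=e\circ\partial_cf$.
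\item If $X$ is hyperbolic, then $e\colon\partial_cX\to\partial_e^\kappa X$ is a homeomorphism.
\item If $X$ has a cocompact isometry group and $\partial_cX\ne\emptyset$, then $e(\partial_cX)$ is dense.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By convexity, distinct rays from $o$ diverge linearly. Apply Proposition \ref{prop:separate}.

(2) By Proposition \ref{prop:continuous}, $e$ is continuous on each $\partial_c^nX$, hence on the direct limit. For a contracting ray $\gamma$, the ray $\partial_cf(\gamma)$ is at finite Hausdorff distance from $f\circ\gamma$ \cite[Corollary 2.10]{CS}. So both converge to $\partial_ef(e(\gamma))$.

(3) Here all geodesics are uniformly contracting, and $\partial_cX=\partial X$ is compact. If $x_n\to p\in\partial_eX$, then a subsequence of the segments $[o,x_n]$ converges to a ray $\gamma$, and $p=e(\gamma)$ by Proposition \ref{prop:continuous}. So $e$ is a continuous bijection between compact Hausdorff spaces.

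(4) The subsegments of a contracting ray are uniformly contracting \cite[Lemma 3.2]{BF}, and limits of uniformly contracting geodesics are uniformly contracting, as in \cite[Lemma 3.2]{CS}. Translating far points of such a ray into a fixed compact set and passing to a limit, we get a line all of whose subrays are $D$-contracting, for some $D$. Its translates come uniformly close to every point. So, given $p\in\partial_eX$, we can choose $x_n\to p$ lying on translates of this line. One of the two subrays starting at $x_n$, say $\beta_n$, has $x_n$ as its nearest point to $o$. We claim that $e(\beta_n)\to p$.

Fix a state $\sigma=(y,\tau)$. We have $|\beta_n(v)|\ge\max\{|x_n|,v\}$, so $\beta_n$ is $2$-outward. Hence $\limsup\lambda_\sigma(e(\beta_n))\le\lambda_\sigma(p)$. For the reverse inequality, suppose $\lambda_\sigma(e(\beta_n))<s<1$ for infinitely many $n$, and consider a large such $n$. Put $r=|x_n|$, and define $t_r$ by $b_s(t_r)=4r$. By \eqref{eq:square}, $t_r=o(r^2)$ as $r\to\infty$.

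Take an $s$-path $q$ from $\sigma$ that ends on $\beta_n$ after time $t_r$. Let $h(t)$ be the distance from $x_n$ to the projection of $q(t)$ on $\beta_n$. Then $h(\tau)\le|y|\le\tau$, and Lemma \ref{lem:key} gives $h(t_r)>r$. Suppose $q$ misses the ball $B(x_n,r/3)$. Whenever $h(t)\le r/6$, we then have $d(q(t),\beta_n)\ge r/6$, so $h$ increases by at most $D$ during the next $r/12$ units of time. It follows that
\[
t_r\ge\frac{r}{12}\cdot\frac{r/6-\tau}{D},
\]
which is false for large $r$. So $q$ meets $B(x_n,r/3)$. By Lemma \ref{lem:monotone}, $\lambda_\sigma(x_n)\le s+o(1)$ for these $n$, and hence $\lambda_\sigma(p)\le s$. This proves the claim.
\end{proof}

\section{Other Geodesic Spaces}\label{sec:other}

\subsection{Morse boundaries}

A geodesic is \emph{$M$-Morse} if every $(K,L)$-quasi-geodesic with endpoints on it stays within $M(K,L)$ of it. Give the set of $M$-Morse rays from $o$ the compact-open topology, and identify asymptotic rays. The \emph{Morse boundary} $\partial_*X$ is the direct limit of these spaces over all functions $M$ \cite{Co}.

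The Morse boundary is \emph{strongly $\sigma$-compact} if there are $M_1,M_2,\dots$ with the following property: for each $M$ there is $i$ such that all $M$-Morse rays are $M_i$-Morse. Abbott and Zbinden prove that for finitely generated groups this is equivalent to $\sigma$-compactness, and also to the Morse local-to-global property \cite[Theorem 1.1]{AZ}. Mapping class groups are examples.

\begin{theorem}\label{thm:morse}
Suppose $\partial_*X$ is strongly $\sigma$-compact, as is the case for a Cayley graph of a finitely generated group with $\sigma$-compact Morse boundary. Then for a suitable $\kappa$ the map $e\colon\partial_*X\to\partial_e^\kappa X$ is a continuous injection that commutes with quasi-isometries.
\end{theorem}

\begin{proof}
By \cite[Theorem 1.4]{ACGH1}, there are non-decreasing sublinear functions $\rho_i$ with the following property. If $\gamma$ is $M_i$-Morse and $d(x,x')\le d(x,\gamma)$, then nearest points of $\gamma$ to $x$ and $x'$ are at distance at most $\rho_i(d(x,\gamma))$. Choose a concave, non-decreasing, sublinear $\kappa_i\ge\max\{1,\rho_i\}$, and put
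\[
\kappa=1+\sum_{i\ge1}2^{-i}\kappa_i/\kappa_i(1).
\]
Since $\kappa_i(t)\le t\kappa_i(1)$ for $t\ge1$, the series converges and $\kappa$ is sublinear. For each $M$ there is now a $C$ such that all $M$-Morse rays from $o$ are $(C,\kappa)$-contracting. Continuity follows from Proposition \ref{prop:continuous}, and compatibility with quasi-isometries follows as in Theorem \ref{thm:cat}.

For injectivity, let $\gamma$ be an $M$-Morse ray from $o$ and let $\beta$ be a ray from $o$ that is not asymptotic to it. Suppose $d(\beta(t),p)\le t/4$ for some $p\in\gamma$, and let $\beta(t')$ be a nearest point of $\beta$ to $p$. Then $t'\ge t/2$. The path that follows $\beta$ until time $t'$ and then a geodesic to $p$ is a $(3,0)$-quasi-geodesic, by the triangle inequality argument of \cite[Lemma 2.6]{CS}. So $\beta([0,t/2])$ lies within $M(3,0)$ of $\gamma$. This cannot happen for arbitrarily large $t$, and therefore Proposition \ref{prop:separate} applies with $c=1/4$.
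\end{proof}

If $X$ is hyperbolic, its geodesics are uniformly $(C,1)$-contracting, so any $\kappa$ will do. The argument for Theorem \ref{thm:cat}(3) then identifies $\partial_eX$ with the Gromov boundary.

\subsection{Relatively hyperbolic groups}

The next result computes the escape boundary of, among others, CAT(0) groups with isolated flats. Its analogue for the quasi-redirecting boundary is proved in \cite{QR2}.

\begin{proposition}\label{prop:bowditch}
Let $X$ be a Cayley graph of a finitely generated group $G$ that is hyperbolic relative to finitely many proper subgroups, each virtually $\Z^k$ for some $k\ge2$. Then the identity of $X$ extends to a homeomorphism from $\partial_eX$ to the Bowditch boundary $\partial_BG$.
\end{proposition}

\begin{proof}
Take $o=1$, and fix a metric $\delta$ on the compact space $X\cup\partial_BG$. Recall from \cite{Bo} that each $p\in\partial_BG$ is conical or bounded parabolic. In the first case there are $g_i\to\infty$ in $G$ with $\liminf\delta(g_i^{-1}y,g_i^{-1}p)>0$ for all $y\in X$. In the second case the stabilizer $P$ of $p$ acts cocompactly on $(X\cup\partial_BG)-\{p\}$. It is conjugate to a peripheral subgroup, hence undistorted \cite{Os}.

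For $g\in G$, call $\int(1+d(g,q(t)))^{-3}\,dt$ the \emph{$g$-length} of a $1$-Lipschitz path $q$. Gerasimov \cite{Ge} shows that the identity extends continuously from a Floyd completion of $X$ with exponential scaling to $X\cup\partial_BG$. Consequently, for each $\eta>0$ there is $\eta'>0$ such that $g^{-1}q$ has $\delta$-diameter less than $\eta$ whenever $q$ has $g$-length less than $\eta'$. Since an $s$-path $q$ satisfies $|q(t)|\ge\sqrt t$, we have two estimates.
\begin{enumerate}
\item[(a)] The part of $q$ after time $t$ has $o$-length at most $2/\sqrt t$.
\item[(b)] If $q$ misses $B(g,|g|/10)$, then $d(g,q(t))\ge\max\{|g|,\sqrt t\}/11$, so $q$ has $g$-length at most $3\cdot11^3/|g|$.
\end{enumerate}

Suppose first that $x_n$ and $x_n'$ have the same limit in $\partial_eX$. Pass to a subsequence along which geodesics $[o,x_n]$ converge to a ray $\gamma$. For a large integer $\tau$, choose $y\in X_0$ within $1$ of $\gamma(\tau)$. By Lemma \ref{lem:surgery}(3), $\lambda_{(y,2\tau)}(x_n)\le1/4$ for large $n$. So both $x_n$ and $x_n'$ are eventually ends of $\frac12$-paths from $(y,2\tau)$. As $\tau$ is arbitrary, (a) gives $\delta(x_n,x_n')\to0$.

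Conversely, let $x_n\to p\in\partial_BG$. We must show that $x_n$ has a limit in $\partial_eX$ depending only on $p$. Let $\gamma$ be any geodesic ray from $o$ converging to $p$. We claim that for every state $\sigma$,
\begin{equation}\label{eq:lsc}
\lambda_\sigma(e(\gamma))\le\liminf\lambda_\sigma(x_n).
\end{equation}
Suppose the right side is less than $s<1$. A subsequence of $s$-paths from $\sigma$ to $x_n$ converges to an infinite $s$-path $q$, and $q$ converges to $p$ by (a).

If $p$ is conical, then (b) shows that both $q$ and $\gamma$ meet $B(g_i,|g_i|/10)$ for all large $i$. If $p$ is parabolic, choose $h_t\in P$ with $\delta(h_t^{-1}q(t),p)$ bounded away from $0$. Then $h_t\to\infty$, and by (b) the path $q$ meets $B(h_t,|h_t|/10)$ for large $t$. In the same way, $\gamma$ meets $B(h',|h'|/10)$ for arbitrarily large $h'\in P$. In $\R^k$, $k\ge2$, a circular arc about the origin followed by a radial segment is a $(1+\pi)$-outward path from any point to any point of larger norm. Since $P$ is undistorted, there are therefore uniformly outward paths from $h_t$ to $h'$ when $|h'|$ is much larger than $|h_t|$.

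In both cases there is $A$ such that, for arbitrarily large $t$, an $A$-outward path leads from $q(t)$ to a point of $\gamma$. Lemma \ref{lem:monotone} gives $\lambda_\sigma(e(\gamma))\le s$, proving \eqref{eq:lsc}.

Applying \eqref{eq:lsc} to sequences along other rays shows that $e(\gamma)$ is the same for all geodesic rays $\gamma$ from $o$ converging to $p$. By (a), every subsequential limit of the segments $[o,x_n]$ is such a ray. So \eqref{eq:lsc} and Lemma \ref{lem:usc} give $x_n\to e(\gamma)$.
\end{proof}

\section{Obstructions to Compactification}\label{sec:obstructions}

The results of this section apply to every possible construction of an invariant compact boundary. Call a map $j$ from $\partial_*X$ to a space $B$ \emph{natural} if for every quasi-isometry $f\colon X\to X$ there is a continuous map $F\colon B\to B$ with $F\circ j=j\circ\partial_*f$. Both examples rest on the following observation.

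\begin{lemma}\label{lem:swap}
Let $u_n,v_n$ be sequences in a compact metric space $(B,\delta)$. Suppose that for each $S\subset\N$ there is a map $F\colon B\to B$, continuous at the subsequential limits of $(u_n)$, such that $F(u_n)=v_n$ for $n\in S$ and $F(u_n)=u_n$ for $n\notin S$. Then $\delta(u_n,v_n)\to0$.
\end{lemma}

\begin{proof}
Otherwise $u_n\to u$ and $v_n\to v\ne u$ along a subsequence. Let $S$ consist of every other index of this subsequence. Then $F(u)$ equals both $u$ and $v$.
\end{proof}

\subsection{A CAT(0) space}

We recall what we need about the Cashen--Mackay topology \cite{CM}. To a contracting ray $\alpha$ from $o$ they associate constants $J(K,L)\ge\max\{K,L\}$. Let $\beta$ be a continuous $(K,L)$-quasi-geodesic ray from $o$ that is not asymptotic to $\alpha$, and write $J=J(K,L)$. By \cite[Corollary 4.3]{CM}, there is a last time $T_0$ with $d(\beta(T_0),\alpha)=J$, and
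\begin{equation}\label{eq:CM}
d(\beta(t),\alpha)\ge\frac{t-T_0}{2K}-2(L+J)\qquad\text{for }t\ge T_0.
\end{equation}
A neighborhood basis at $\alpha$ is given by sets $U(\alpha,R)$, $R\ge1$. A point lies in $U(\alpha,R)$ if, for all $K$ and $L$, every continuous $(K,L)$-quasi-geodesic ray from $o$ representing it comes within $J(K,L)$ of $\alpha([R,\infty))$. For a CAT(0) space this topology refines the cone topology.

Following Cashen \cite{Ca}, let $Z$ be the universal cover of the complement of the open unit disk in the Euclidean plane. It has coordinates $(\vartheta,r)\in\R\times[1,\infty)$ and metric $dr^2+r^2d\vartheta^2$. Form $X$ by attaching a ray $\zeta_{k,n}$ to $Z$ at the point $(k,\exp2^n)$, for each $k\in\Z$ and $n\ge1$. This is a proper CAT(0) space. Take $o=(0,1)$. The attached rays are contracting, and so are the two boundary rays $\alpha_\pm(t)=(\pm t,1)$ \cite{Ca}.

If $\psi$ is a Lipschitz function with $\psi(2^n)\in\Z$ for all $n$, the shear
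\[
(\vartheta,r)\mapsto(\vartheta+\psi(\log r),r)
\]
is a biLipschitz homeomorphism of $Z$. It extends to a quasi-isometry of $X$ that permutes the attached rays.

\begin{theorem}\label{thm:spiral}
Let $X$ be the space above.
\begin{enumerate}
\item Let $j$ be a natural map from $\partial_cX$ to a compact metrizable space. If $j$ is continuous for the Cashen--Mackay topology, or for the cone topology, then $j(\alpha_+)=j(\alpha_-)$.
\item Let $X\cup B$ be a metrizable compactification of $X$ to which every quasi-isometry of $X$ has an extension that is continuous at the points of $B$. If $\alpha_+$ and $\alpha_-$ converge to different points, then uncountably many points of $B$ are not limits of geodesic rays.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Write $\zeta^\pm_{m,n}=\zeta_{\pm m2^n,n}$. Fix $m\ge1$ and $S\subset\N$. Let $\psi(2^n)=-m2^{n+1}$ for $n\in S$ and $\psi(2^n)=0$ otherwise, let $\psi(0)=0$, and interpolate linearly. Then $\psi$ is $4m$-Lipschitz. Its shear takes $\zeta^+_{m,n}$ to $\zeta^-_{m,n}$ for $n\in S$, and fixes $\zeta^+_{m,n}$ for $n\notin S$. By Lemma \ref{lem:swap}, there is $n_m\ge m$ such that $j(\zeta^+_{m,n_m})$ and $j(\zeta^-_{m,n_m})$ are within $1/m$ of each other. It is now enough to show that $\zeta^\pm_{m,n_m}\to\alpha_\pm$ in the Cashen--Mackay topology. By symmetry we consider only $\alpha=\alpha_+$.

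Fix $R$, let $m$ be large, and put $n=n_m$. Let $\beta$ be a continuous $(K,L)$-quasi-geodesic ray from $o$ representing $\zeta^+_{m,n}$. If $J\ge R$, then $\beta(0)$ is within $J$ of $\alpha(R)$. So assume $K,L,J\le R$. Below, $c_1,c_2,c_3$ depend only on $R$.

The ray $\beta$ passes through the attaching point $(m2^n,\exp2^n)$ for the last time at some $T_1>T_0$. By \eqref{eq:CM}, $T_1-T_0\le c_1\exp2^n$. Extend $\vartheta$ to be constant on each attached ray, and put $\vartheta^+=\max\{\vartheta,0\}$. Along any unit speed path, $\vartheta^+$ changes at rate at most $1/(1+d(\cdot,\alpha))$. So by \eqref{eq:CM}, for $t\ge T_0$ the function $\vartheta^+\circ\beta$ changes by at most $c_2/(1+t-T_0)$ on $[t,t+1]$. Summing from $T_0$ to $T_1$ gives
\[
\vartheta^+(\beta(T_0))\ge(m-c_3)2^n\ge R.
\]
Thus $\beta(T_0)$ is within $J$ of $\alpha([R,\infty))$. This shows that $\zeta^+_{m,n_m}\in U(\alpha,R)$ for all large $m$.

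(2) The sets $Z-([-n,n]\times[1,n])$ are connected and nested. The intersection of their closures is a compact connected subset of $B$ containing the limits of $\alpha_\pm$. So $B$ is uncountable.

A geodesic ray in $X$ eventually runs along an attached ray, along $\alpha_+$ or $\alpha_-$, or along a Euclidean half-line in $Z$. It suffices to show that any two convergent rays of the last kind have the same limit. On such rays $\vartheta$ is bounded and $r\to\infty$. For large $n$, let $u_n$ and $v_n$ be points of the two rays with $\log r=3\cdot2^n$. Any bounded choice of values at the points $3\cdot2^n$ extends to a Lipschitz function $\psi$ that vanishes at the powers of $2$. So Lemma \ref{lem:swap} applies in $X\cup B$, and the limits agree.
\end{proof}

\subsection{A finitely generated group}

Zbinden \cite{Zb} found small cancellation groups whose Morse boundary is not $\sigma$-compact. We construct one that also has many quasi-isometries.

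We use two facts about a finitely generated $C'(1/6)$ group, both recorded in \cite[Section 2]{Zb}. Here the word relator includes inverses and cyclic conjugates.
\begin{enumerate}
\item[(S1)] A reduced word is geodesic if each subword that it shares with a relator $r$ has length at most $|r|/3$.
\item[(S2)] Let $\rho$ be sublinear. If each subword that a geodesic shares with a relator $r$ has length at most $\rho(|r|)$, then the geodesic is $M$-Morse, where $M$ depends only on $\rho$. This is due to Arzhantseva, Cashen, Gruber and Hume \cite{ACGH2}.
\end{enumerate}

Let $\phi$ be the automorphism of the free group on $a,b,c,y_1,y_2,z_1,z_2$ that fixes $a,b,c$ and sends $y_i\mapsto cy_i$ and $z_i\mapsto cz_i$. For $n\ge10$, put
\[
U_n=\prod_{i=2^n}^{2^{n+1}-1}y_1^iy_2,\qquad V_n=\prod_{i=2^n}^{2^{n+1}-1}z_1^iz_2.
\]
Choose integers $m(n)\ge10$ so that every integer $m\ge10$ occurs infinitely often. Let $G$ be the group on these seven generators with relators
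\[
r_{n,k}=a^n\,\phi^{k+m(n)}(U_n)\,\phi^k(V_n)^{-1}\,b^{-n}\qquad(n\ge10,\ k\in\Z).
\]

\begin{theorem}\label{thm:group}
No natural continuous map from $\partial_*G$ to a compact metrizable space is injective.
\end{theorem}

\begin{proof}
\emph{Step 1: small cancellation.} The word $r_{n,k}$ is cyclically reduced, and its length is $2n+w|U_n|$, where $w=|k+m(n)|+|k|+2$. Note that $|U_n|\ge4^n$, and that a subword of $U_n$ containing at most one $y_2$ has length less than $2^{n+2}$.

The part of $\phi^{k+m(n)}(U_n)$ from one $y_2$ to the next determines $n$, $k$, and its own position and orientation in the relator. So it does not lie in a piece. The same holds for $z_2$ and $\phi^k(V_n)$. Hence a piece of $r_{n,k}$ has length at most $2n+2^{n+2}w<|r_{n,k}|/6$, and the presentation is $C'(1/6)$.

A subword of the cyclic word $r_{n,k}$ that does not involve $c$ has length at most $2n$, unless $k=-m(n)$ or $k=0$. In these two cases the only longer such subwords lie in $b^{-n}a^nU_nz_2^{-1}$ and $y_2V_n^{-1}b^{-n}a^n$ respectively. They have length at most
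\begin{equation}\label{eq:fraction}
2|U_n|\le2|r_{n,k}|/m(n).
\end{equation}
By (S1), every reduced word that does not involve $c$ is geodesic.

\emph{Step 2: Morse rays.} Consider the geodesic rays from the identity labeled
\[
\xi=a^\infty,\qquad\eta=b^\infty,\qquad\xi_n=a^nU_na^\infty,\qquad\eta_n=b^nV_na^\infty.
\]
By Step 1, $\xi$ and $\eta$ are not asymptotic. For each $m\ge10$, let $n_m$ be any integer with $m(n_m)=m$. We claim that the rays $\xi,\eta,\xi_{n_m},\eta_{n_m}$ are uniformly Morse.

Consider a subword shared by one of these rays and $r_{n,k}^{\pm1}$. Unless the ray is $\xi_n$ or $\eta_n$, the subword contains at most one letter $y_2$ or $z_2$, so its length is at most $n+2^{n+2}$. If the ray is $\xi_n$ or $\eta_n$, then $n=n_m$ for some $m$, and by \eqref{eq:fraction} the length is at most $\max\{2n,2|r_{n,k}|/m\}$. So, given $\eps>0$, the length is at most $\eps|r_{n,k}|$ except for finitely many $n$. For those $n$ it is at most $2|U_n|$, whatever $k$ is. Thus one sublinear function bounds all these lengths, and (S2) proves the claim.

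In particular, every $\xi_n$ and $\eta_n$ is Morse. Moreover, for every choice of the $n_m$,
\begin{equation}\label{eq:converge}
\xi_{n_m}\to\xi\quad\text{and}\quad\eta_{n_m}\to\eta\qquad\text{in }\partial_*G.
\end{equation}

\emph{Step 3: quasi-isometries.} Since $\phi(r_{n,k})=r_{n,k+1}$, the map $\phi$ induces an automorphism of $G$. The relator $r_{n,0}$ gives
\begin{equation}\label{eq:move}
\phi^{m(n)}(a^nU_na^i)=b^nV_na^i\qquad\text{for all }i.
\end{equation}
Consider the subgroups
\[
A=\langle a,b\rangle,\qquad E=\langle c,y_1,y_2,z_1,z_2\rangle,\qquad H=\langle a^{-n}b^n\mid n\ge10\rangle
\]
of $G$. Each relator equates a generator of $H$ with a word in the generators of $E$. So $H$ lies in both $A$ and $E$, and all the relators hold in $A*_HE$. Thus $G=A*_HE$.

In the Bass--Serre tree, the edges at the vertex $A$ are the cosets $gH$ with $g\in A$. Let $W(gH)$ be the set of $x\in G-A$ such that the path from $A$ to $xA$ begins with the edge $gH$. These sets partition $G-A$. Adjacent vertices of the Cayley graph that lie outside $A$ belong to the same set, because their cosets of $A$ are equal or are adjacent to a common coset of $E$. The automorphism $\phi$ fixes $A$ pointwise and preserves $E$, so it preserves each $W(gH)$.

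The homomorphism $G\to\Z$ that sends $a,b$ to $1$ and the other generators to $0$ kills $H$. So the edges $a^nH$ are distinct. By Step 1 we have $U_n\in E-A$, and therefore $a^nU_na^i\in W(a^nH)$ for all $i$.

Now fix $m$ and a set $S$ of integers $n$ with $m(n)=m$. Define $f\colon G\to G$ to be $\phi^m$ on $\bigcup_{n\in S}W(a^nH)$ and the identity elsewhere. On the two ends of any edge of the Cayley graph, $f$ agrees either with the identity or with $\phi^m$. The same is true of $f^{-1}$ with $\phi^{-m}$ in place of $\phi^m$. So $f$ is a biLipschitz bijection. By \eqref{eq:move}, $\partial_*f$ takes $\xi_n$ to $\eta_n$ for $n\in S$, and it fixes $\xi_n$ for $n\notin S$.

\emph{Step 4: conclusion.} Let $j$ be a natural continuous map from $\partial_*G$ to a compact metric space. By Step 3 and Lemma \ref{lem:swap}, for each $m$ there is $n_m$ with $m(n_m)=m$ such that $j(\xi_{n_m})$ and $j(\eta_{n_m})$ are within $1/m$ of each other. By \eqref{eq:converge}, $j(\xi)=j(\eta)$.
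\end{proof}

\end{document}
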